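\documentclass[prd,aps,eqsecnum,12pt,onecolumn]{revtex4-2}

\usepackage{hyperref,amsfonts,amsmath,amssymb,bm}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}

\begin{document}

\title{Quantum field theory treatment of the spin-flavor precession of
neutrinos with arbitrary magnetic moments: exact matrix element and the
limits of quantum mechanics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the spin-flavor precession of virtual neutrinos in quantum field
theory (QFT), allowing for any number of flavors, both diagonal and
transition magnetic moments, background matter, and any direction of the
magnetic field. In a uniform background, we find the matrix element exactly,
at every distance $L$. We prove that the normalized amplitude differs from the
quantum mechanical (QM) one by at most $6\epsilon$ if
$\epsilon=(1+\Omega L)^{2}/(EL)\leq1/10$. Here $E$ is the energy and $\Omega$
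is the scale of the oscillation frequencies. This bound is sharp up to the
numerical factor. The leading QFT correction to the probability is given
explicitly. Along the magnetic field, at large $\epsilon$, the QM description
fails, and the event rate can fall as $1/L$ instead of $1/L^{2}$. Finally, for
arbitrary smooth localized three-dimensional profiles of the field and matter,
we prove that QFT gives the QM evolution equation with an error
$\mathcal{O}(1/E)$.
\end{abstract}

\maketitle

\section{Introduction}

A neutrino with a magnetic moment can change both its helicity and its flavor
in a magnetic field. This spin-flavor precession~\cite{LimMar88,Akh88} is
governed by the neutrino masses, the matter potential, and the diagonal and
transition magnetic moments (see Ref.~\cite{Giu25} for a review).

The precession is usually computed from a quantum mechanical (QM) effective
Schr\"odinger equation along a straight line. In quantum field theory (QFT),
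neutrinos are instead the internal line of a diagram which joins a source to a
detector~\cite{Kob82,GiuKimLee93,GriSto96}, and the QM equation has to be
derived from their propagator. In vacuum, the corrections to the leading
long-distance term are known~\cite{NauShk13}.

Less is known in external fields. The work closest to ours is that of
Dvornikov~\cite{Dvo26}. He considered two Dirac neutrinos with diagonal moments
in a uniform transverse field, recovered the QM probability at leading order,
and left the corrections as an open problem. Two flavors in uniform matter, or
with only a transition moment, were treated in
Refs.~\cite{Dvo25,Dvo26b,Dvo26a}. Some corrections were extracted in
Ref.~\cite{Dvo26a} from propagators taken in the ultrarelativistic
approximation. Egorov and Volobuev used a modified propagator to describe
diagonal moments in an adiabatically varying transverse field~\cite{EgoVol22},
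as well as adiabatic matter effects~\cite{EgoVol26}. For nonuniform matter
without a magnetic field, the QM equation was obtained in
Refs.~\cite{CarChu99,AkhWil13} by omitting small terms in the equation for the
propagator (see also Ref.~\cite{GonPalPra26}). To our knowledge, neither the
exact matrix element for general moments nor a bound on the error of the QM
description has been given.

Here we obtain both, in the same model of the source and the detector as in
Ref.~\cite{Dvo26}. In Sec.~\ref{sec:QFT}, we derive the exact matrix element in
a general uniform background, Eq.~(\ref{eq:exact}). In Sec.~\ref{sec:QM}, we
bound its deviation from QM, Eq.~(\ref{eq:main}). In Sec.~\ref{sec:CORR}, we
compute the corrections left open in Ref.~\cite{Dvo26}, and solve a case which
shows that our bound is sharp and that QM can fail. Nonuniform backgrounds are
treated in Sec.~\ref{sec:NONUNI}, with one estimate deferred to
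Appendix~\ref{sec:RES}. Section~\ref{sec:CONCL} contains a summary.

\section{QFT description of the precession in a uniform background}
\label{sec:QFT}

In this section, we express the matrix element through the resolvent of the
Dirac Hamiltonian, and evaluate it for a constant field and matter density.

We consider $N$ flavors, $\nu_{\lambda}=\sum_{a}U_{\lambda a}\psi_{a}$, where
$U$ is unitary. The mass eigenstates $\psi=(\psi_{1},\dots,\psi_{N})$ have the
Lagrangian
\begin{equation}
\mathcal{L}=\bar{\psi}\left[\ii\gamma^{\mu}\partial_{\mu}-M
-\frac{\mu}{2}F_{\mu\nu}\sigma^{\mu\nu}-V\gamma^{0}P_{\mathrm{L}}\right]\psi,
\end{equation}
where $M=\mathrm{diag}(m_{a})$ and $P_{\mathrm{L,R}}=(1\mp\gamma^{5})/2$. The
magnetic moments $\mu$ and the matter potentials $V$ are arbitrary Hermitian
$N\times N$ matrices. In a static magnetic field, the Hamiltonian is
\begin{equation}\label{eq:H}
H=-\ii\bm{\alpha}\cdot\nabla+W,\quad W=\gamma^{0}M+W_{1},\quad
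W_{1}=VP_{\mathrm{L}}-\mu\gamma^{0}\bm{\Sigma}\cdot\mathbf{B},
\end{equation}
with $\bm{\alpha}=\gamma^{0}\bm{\gamma}$ and
$\bm{\Sigma}=\gamma^{5}\bm{\alpha}$. Our general results,
Eqs.~(\ref{eq:exact}), (\ref{eq:main}), and~(\ref{eq:nonuni}), do not use the
particular matrix structure of $W_{1}$, but only its Hermiticity. They
therefore also cover moving matter, electric fields, and Majorana neutrinos. In
the last case, $\mu$ is antisymmetric and
$VP_{\mathrm{L}}\to VP_{\mathrm{L}}-V^{*}P_{\mathrm{R}}$.

As in Refs.~\cite{Kob82,Dvo26,Dvo26a}, the source and the detector are heavy
nuclei at $\mathbf{x}_{1}$ and $\mathbf{x}_{2}$, with
$\mathbf{x}_{2}-\mathbf{x}_{1}=\mathbf{L}=L\mathbf{n}$. The charged leptons are
ultrarelativistic left-handed plane waves which move along $\mathbf{n}$. Their
bispinor obeys $\gamma^{5}u=-u$, $\alpha_{n}u=u$, and $u^{\dagger}u=1$, where
$\alpha_{n}=\bm{\alpha}\cdot\mathbf{n}$. At an energy $E>0$, the Feynman
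propagator of the neutrinos equals $G\gamma^{0}$, where
\begin{equation}
G=\langle\mathbf{x}_{2}|(z-H)^{-1}|\mathbf{x}_{1}\rangle,\quad z=E+\ii0.
\end{equation}
Indeed, the sign of $\ii0$ at the negative energy poles is immaterial for
$E>0$. The antiparticle terms are thus retained. The matrix element, given by
Eq.~(3.6) of Ref.~\cite{Dvo26a} or, for diagonal moments, by Eq.~(2.6) of
Ref.~\cite{Dvo26}, becomes
$\mathcal{M}_{\lambda\to\lambda'}
=u^{\dagger}(UGU^{\dagger})_{\lambda'\lambda}u$.

We introduce the projectors $\Pi=(1+\alpha_{n})/2$ and $\bar{\Pi}=1-\Pi$. The
range of $\Pi$ is spanned by the $2N$ forward states $a\mathrm{L}$ and
$a\mathrm{R}$. On this space, we define the normalized amplitude $\mathcal{A}$
and the transition probability by
\begin{equation}\label{eq:Adef}
\Pi G\Pi=-\frac{Ee^{\ii EL}}{2\pi L}\mathcal{A},\quad
P_{\lambda\to\lambda'}
=\left|\frac{2\pi L}{E}\mathcal{M}_{\lambda\to\lambda'}\right|^{2}
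=\Big|\sum_{ab}U_{\lambda'a}\mathcal{A}_{a\mathrm{L},b\mathrm{L}}
U_{\lambda b}^{*}\Big|^{2}.
\end{equation}
This is the normalization of Ref.~\cite{Dvo26}. Note that $P$ is an event rate
divided by the free inverse-square factor, so it need not be less than one.

Let $W$ now be constant. We denote the operator norm by $\|\cdot\|$ and put
\begin{equation}
m=\max_{a}m_{a},\quad w=\|W_{1}\|\leq\|V\|+\|\mu\||\mathbf{B}|,\quad
\Lambda^{2}=(m+w)^{2}+3w^{2}.
\end{equation}
In momentum space,
\begin{equation}\label{eq:H2}
H^{2}=q^{2}+2\mathbf{A}\cdot\mathbf{q}+W^{2},\quad
\mathbf{A}=\tfrac{1}{2}\{\bm{\alpha},W\}=\tfrac{1}{2}\{\bm{\alpha},W_{1}\}.
\end{equation}
The masses drop out of the Hermitian matrices $A_{j}$, and $\|A_{j}\|\leq w$.
The result will be expressed through the entire matrix function
\begin{equation}\label{eq:F}
F(\tau,\mathbf{x})=\exp\left(-\ii\mathbf{A}\cdot\mathbf{x}-\tau W^{2}\right).
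\end{equation}

We first bound its derivatives. The exponent is linear in $\tau$ and
$\mathbf{x}$. By Duhamel's formula, a derivative of order $k$ is a sum of $k!$
integrals over a simplex of volume $1/k!$. Each integrand is a product of $k$
factors $-W^{2}$ or $-\ii A_{j}$, separated by matrices $F(s\tau,s\mathbf{x})$
with $0\leq s\leq1$. For imaginary $\tau$ and real $\mathbf{x}$ these matrices
are unitary, and hence
\begin{equation}\label{eq:der}
\|\partial_{\tau}^{j}\partial_{i_{1}}\cdots\partial_{i_{l}}F\|
\leq(m+w)^{2j}w^{l}.
\end{equation}
Thus, to bound a power series of derivatives acting on $F$, we take the moduli
of its coefficients and substitute $\partial_{\tau}\to(m+w)^{2}$ and
$\partial_{i}\to w$. For the operator
\begin{equation}
\mathcal{D}=\partial_{\tau}-\nabla^{2},
\end{equation}
this rule gives $\|\mathcal{D}^{k}F\|\leq\Lambda^{2k}$.

Next, we write $(z-H)^{-1}=(z+H)g$ with $g=(z^{2}-H^{2})^{-1}$ and apply the
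proper time method~\cite{Sch51}. At $z=\ii\kappa$ one has
$g=-\int_{0}^{\infty}\dd s\,e^{-s\kappa^{2}}e^{-sH^{2}}$. By
Eq.~(\ref{eq:H2}), the kernel of $e^{-sH^{2}}$ is
\begin{align}
\int\frac{\dd^{3}q}{(2\pi)^{3}}e^{\ii\mathbf{q}\cdot\mathbf{L}-sq^{2}}
F(s,-2\ii s\mathbf{q})
&=e^{-L^{2}/4s}\int\frac{\dd^{3}q}{(2\pi)^{3}}e^{-sq^{2}}
F(s,\mathbf{L}-2\ii s\mathbf{q})\notag\\
&=\frac{e^{-L^{2}/4s}}{(4\pi s)^{3/2}}
\left(e^{s\mathcal{D}}F\right)(0,\mathbf{L}).\label{eq:heat}
\end{align}
In the first step, we shifted $\mathbf{q}\to\mathbf{q}+\ii\mathbf{L}/2s$. In
the second, we integrated the Taylor series
$e^{s\partial_{\tau}-2\ii s\mathbf{q}\cdot\nabla}F$ at $(0,\mathbf{L})$ term by
term. Both steps are allowed, since by Eq.~(\ref{eq:der}) this series is
dominated by an exponential in $|\mathbf{q}|$.

For $\kappa>\Lambda$, the series $e^{s\mathcal{D}}F$ can also be integrated
over $s$ term by term, because it is dominated by $e^{s\Lambda^{2}}$. The
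coefficients are read from the scalar identity
\begin{equation}
\int_{0}^{\infty}\frac{\dd s}{(4\pi s)^{3/2}}e^{-L^{2}/4s-s(\kappa^{2}-t)}
=\frac{e^{-L\sqrt{\kappa^{2}-t}}}{4\pi L},\quad|t|<\kappa^{2}.
\end{equation}
The kernel of $g$ is therefore
\begin{equation}\label{eq:g}
g(\mathbf{L})=-\frac{1}{4\pi L}\left(e^{\ii L\hat{k}}F\right)(0,\mathbf{L}),
\quad\hat{k}=z\sqrt{1+\mathcal{D}/z^{2}},
\end{equation}
where functions of $\mathcal{D}$ stand for their Taylor series. These converge
locally uniformly for $|z|>\Lambda$. Both sides of Eq.~(\ref{eq:g}) are
analytic in the connected region $\mathrm{Im}\,z>0$, $|z|>\Lambda$. The
equality thus holds in this region and in the limit $z\to E>\Lambda$.

It remains to apply $E+H$ and to factor out the translation in $\tau$,
\begin{equation}
e^{\ii L\hat{k}}=e^{\ii EL}e^{\ii LR}e^{\tau_{0}\partial_{\tau}},\quad
\tau_{0}=\frac{\ii L}{2E},\quad R=\hat{k}-E-\frac{\partial_{\tau}}{2E}.
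\end{equation}
We arrive at
\begin{equation}\label{eq:exact}
\mathcal{A}=\frac{1}{2E}\,\Pi\left[E+\hat{k}+\frac{\ii}{L}+W
-\ii\bm{\alpha}\cdot\nabla\right]e^{\ii LR}F(\tau,\mathbf{x})\,\Pi\,
\bigg|_{\tau=\tau_{0},\,\mathbf{x}=\mathbf{L}},
\end{equation}
where $\hat{k}=\sqrt{E^{2}+\mathcal{D}}$ and all derivatives act on $F$ only.
Equation~(\ref{eq:exact}) is exact. It is an absolutely convergent series for
every $L>0$ and $E>\Lambda$, so the neutrinos need not be ultrarelativistic.

\section{Comparison with the QM treatment}\label{sec:QM}

In this section, we extract the QM evolution from Eq.~(\ref{eq:exact}) and
bound the rest.

The effective Hamiltonian on the range of $\Pi$ is
\begin{equation}\label{eq:HQM}
H_{\mathrm{QM}}=\Pi\left[\frac{M^{2}}{2E}+W_{1}
+\frac{\{\gamma^{0}M,W_{1}\}}{2E}\right]\Pi.
\end{equation}
For $W_{1}$ in Eq.~(\ref{eq:H}) and $\mathbf{n}=\mathbf{e}_{z}$, it has the
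following form in the basis $(\mathrm{L},\mathrm{R})$:
\begin{equation}\label{eq:HQMblock}
H_{\mathrm{QM}}=\begin{pmatrix}
\dfrac{M^{2}+\{M,\mu\}B_{z}}{2E}+V & -\mu(B_{x}+\ii B_{y})\\[2mm]
-\mu(B_{x}-\ii B_{y}) & \dfrac{M^{2}-\{M,\mu\}B_{z}}{2E}
\end{pmatrix}.
\end{equation}
This is the usual Hamiltonian of the spin-flavor
precession~\cite{LimMar88,Akh88}, including the known longitudinal field term
(see, e.g., Ref.~\cite{FabGriStu16}).

Let us define
\begin{equation}\label{eq:eps}
\Omega=w+\frac{m^{2}}{2E},\quad\sigma=\frac{\Omega^{2}L}{E},\quad
\epsilon=\frac{(1+\Omega L)^{2}}{EL}=\frac{1}{EL}+\frac{2\Omega}{E}+\sigma,
\end{equation}
and assume that $\epsilon\leq1/10$. Since $\epsilon\geq4\Omega/E$, we have
$w\leq\Omega\leq E/40$ and $m\leq E/\sqrt{20}$. In particular $m+2w\leq E$,
which implies $\Lambda^{2}\leq2E\Omega\leq E^{2}/20$. Thus
Eq.~(\ref{eq:exact}) applies.

By the rule after Eq.~(\ref{eq:der}), $\hat{k}-E$ is bounded by
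$K=E-\sqrt{E^{2}-\Lambda^{2}}\leq1.02\,\Omega$. Since
$R=-\nabla^{2}/2E+(\hat{k}-E-\mathcal{D}/2E)$, the operator $LR$ is bounded by
\begin{equation}
L\left(\frac{3w^{2}}{2E}+K-\frac{\Lambda^{2}}{2E}\right)
=\frac{L(3w^{2}+K^{2})}{2E}\leq2.1\,\sigma\leq0.21.
\end{equation}
At the point $(\tau_{0},\mathbf{L})$, it follows that
\begin{align}
\|(e^{\ii LR}-1)F\|&\leq e^{2.1\sigma}-1\leq2.4\,\sigma,\label{eq:b1}\\
\frac{1}{2E}\left\|\left[\hat{k}-E+\frac{\ii}{L}+W_{1}
-\ii\bm{\alpha}\cdot\nabla\right]e^{\ii LR}F\right\|
&\leq e^{0.21}\frac{K+L^{-1}+4w}{2E}
\leq\frac{0.62}{EL}+\frac{3.2\,\Omega}{E}.\label{eq:b2}
\end{align}

Two terms of Eq.~(\ref{eq:exact}) remain: the one with $\gamma^{0}M$, and
$\Pi F\Pi$. To treat them, we note that
\begin{equation}
F(\tau_{0},\mathbf{L})=e^{-\ii LX},\quad
X=\mathbf{A}\cdot\mathbf{n}+\frac{W^{2}}{2E}
=\frac{(E\alpha_{n}+W)^{2}-E^{2}}{2E}.
\end{equation}
Hence $X$ commutes with $E\alpha_{n}+W$, i.e.,
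$E[\alpha_{n},e^{-\ii sX}]=-[W,e^{-\ii sX}]$. Multiplying by $\bar{\Pi}$ from
the left and by $\Pi$ from the right, we get, for all real $s$,
\begin{equation}\label{eq:off}
\|\bar{\Pi}e^{-\ii sX}\Pi\|\leq\frac{m+w}{E}.
\end{equation}
Since $\Pi\gamma^{0}=\gamma^{0}\bar{\Pi}$, Eqs.~(\ref{eq:b1})
and~(\ref{eq:off}) give
\begin{equation}\label{eq:b3}
\frac{1}{2E}\|\Pi\gamma^{0}Me^{\ii LR}F\Pi\|
\leq\frac{m}{2E}\left(\frac{m+w}{E}+2.4\,\sigma\right)
\leq\frac{\Omega}{E}+0.3\,\sigma.
\end{equation}

The matrices $\mathbf{A}\cdot\mathbf{n}$ and $M^{2}$ commute with $\alpha_{n}$,
and $\Pi(\mathbf{A}\cdot\mathbf{n})\Pi=\Pi W_{1}\Pi$. Therefore
$f(s)=\Pi e^{-\ii sX}\Pi$ obeys
\begin{equation}
\ii f'-H_{\mathrm{QM}}f=\frac{\Pi W_{1}^{2}\Pi}{2E}f
+\frac{\Pi(W^{2}-M^{2})}{2E}\,\bar{\Pi}e^{-\ii sX}\Pi.
\end{equation}
The norm of the right-hand side is at most
$w^{2}/2E+w(m+w)^{2}/E^{2}\leq2.5\,\Omega^{2}/E$. As $H_{\mathrm{QM}}$ is
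Hermitian, integration from $0$ to $L$ yields
\begin{equation}\label{eq:b4}
\|\Pi F\Pi-e^{-\ii H_{\mathrm{QM}}L}\|\leq2.5\,\sigma.
\end{equation}

The bounds in Eqs.~(\ref{eq:b1}), (\ref{eq:b2}), (\ref{eq:b3}),
and~(\ref{eq:b4}) add up to $0.62/(EL)+4.2\,\Omega/E+5.2\,\sigma$. We have thus
proved that
\begin{equation}\label{eq:main}
\left\|\mathcal{A}-e^{-\ii H_{\mathrm{QM}}L}\right\|\leq6\epsilon
\quad\text{whenever}\quad
\epsilon=\frac{(1+\Omega L)^{2}}{EL}\leq\frac{1}{10}.
\end{equation}
Consequently, $|P-P^{\mathrm{QM}}|\leq6\epsilon(2+6\epsilon)\leq16\epsilon$ in
every channel. The constants do not depend on the number of flavors, the
mixing, or the field direction. No gap between the levels is needed, so
resonances are included. The phase $\Omega L$ may be large, provided that it is
small compared with $\sqrt{EL}$.

\section{QFT corrections to the QM probabilities}\label{sec:CORR}

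In this section, we find the first correction in general and evaluate it for
diagonal moments. Then we examine what happens when $\epsilon$ is not small.

Keeping the terms of order $\epsilon$ in Eq.~(\ref{eq:exact}), we obtain
\begin{equation}\label{eq:NLO}
\mathcal{A}=\Pi\left[1+\frac{\ii}{2EL}+\frac{W-\ii\bm{\alpha}\cdot\nabla}{2E}
+\frac{\partial_{\tau}}{4E^{2}}-\frac{\ii L\nabla^{2}}{2E}
-\frac{\ii L\partial_{\tau}^{2}}{8E^{3}}\right]F\,\Pi\,
\bigg|_{\tau_{0},\mathbf{L}}+\mathcal{O}(\epsilon^{3/2}).
\end{equation}
Indeed, the omitted term $\gamma^{0}M(e^{\ii LR}-1)F/2E$ is
$\mathcal{O}(\epsilon^{3/2})$ by Eq.~(\ref{eq:b1}). All other omitted terms are
$\mathcal{O}(\epsilon^{2})$ by Eq.~(\ref{eq:der}).

For the rest of this section, we take $V=0$, $\mu=\mathrm{diag}(\mu_{a})$, and
$\mathbf{B}=B\mathbf{e}_{z}$. We write $b_{a}=\mu_{a}B$ and
$\mathcal{A}_{a}=\mathcal{A}_{a\mathrm{L},a\mathrm{L}}$. For the eigenstate
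$a$,
\begin{equation}\label{eq:diag}
\mathbf{A}=-b_{a}(\Gamma_{1},\Gamma_{2},0),\quad
\Gamma_{j}=\gamma^{0}\Sigma_{3}\alpha_{j},\quad
W^{2}=m_{a}^{2}+b_{a}^{2}-2m_{a}b_{a}\Sigma_{3}.
\end{equation}
The matrices $\Gamma_{1}$, $\Gamma_{2}$, and $\Sigma_{3}$ anticommute and square
to one. Hence, with $\varrho^{2}=x^{2}+y^{2}-4\tau^{2}m_{a}^{2}$,
\begin{equation}\label{eq:Fdiag}
F=e^{-\tau(m_{a}^{2}+b_{a}^{2})}\left[\cos b_{a}\varrho
+(\ii x\Gamma_{1}+\ii y\Gamma_{2}+2\tau m_{a}\Sigma_{3})
\frac{\sin b_{a}\varrho}{\varrho}\right].
\end{equation}
The corrections at any angle to the field follow from this elementary function
by differentiation.

\subsection{Transverse field}

Let $\mathbf{n}=\mathbf{e}_{x}$, as in Ref.~\cite{Dvo26}. The matrices
$\Gamma_{1,2}$ and $W$ flip the chirality, and $u^{\dagger}\Sigma_{3}u=0$. Thus
$u^{\dagger}Fu=e^{-\tau(m_{a}^{2}+b_{a}^{2})}\cos b_{a}\varrho$. Using
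$W\Gamma_{1}=(m_{a}\Sigma_{3}-b_{a})\alpha_{1}$, we find at
$\mathbf{x}=\mathbf{L}$ that
\begin{equation}
u^{\dagger}WFu=u^{\dagger}(\ii\bm{\alpha}\cdot\nabla F)u
=-\ii b_{a}Le^{-\tau(m_{a}^{2}+b_{a}^{2})}\frac{\sin b_{a}\varrho}{\varrho}.
\end{equation}
The third term in Eq.~(\ref{eq:NLO}) therefore does not contribute.

We expand in $1/(EL)$ at fixed phases $b_{a}L$ and $m_{a}^{2}L/2E$, and denote
$c_{a}=\cos b_{a}L$ and $s_{a}=\sin b_{a}L$. In the leading term,
$\varrho=L\sqrt{1+m_{a}^{2}/E^{2}}$. In the other terms, it is enough to replace
$\partial_{\tau}\to-m_{a}^{2}$ and
$\nabla^{2}\cos b_{a}\varrho\to-b_{a}^{2}c_{a}-b_{a}s_{a}/L$. The contributions
proportional to $b_{a}^{2}L/E$ cancel, and
\begin{equation}\label{eq:Aperp}
\mathcal{A}_{a}=e^{-\ii m_{a}^{2}L/2E}\left[\left(1+\frac{\ii}{2EL}
-\frac{m_{a}^{2}}{4E^{2}}-\frac{\ii m_{a}^{4}L}{8E^{3}}\right)c_{a}
+\frac{b_{a}}{2E}\left(\ii-\frac{m_{a}^{2}L}{E}\right)s_{a}\right]
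+\mathcal{O}(\epsilon^{3/2}).
\end{equation}
As a check, the terms which grow with $L$ agree with the expansion of the exact
wave numbers $\sqrt{(E\pm b_{a})^{2}-m_{a}^{2}}$ implied by the spectrum of
Ref.~\cite{TerBagKha65}.

For two flavors with the mixing angle $\theta$, one has
$P_{e\to\mu}=\tfrac{1}{4}\sin^{2}(2\theta)
|\mathcal{A}_{2}-\mathcal{A}_{1}|^{2}$. We put
$\phi=(m_{2}^{2}-m_{1}^{2})L/2E$ and
$d_{a}=m_{a}^{2}(c_{a}+2b_{a}Ls_{a})/2E^{2}$. Then
\begin{align}\label{eq:Pperp}
P_{e\to\mu}={}&\frac{\sin^{2}(2\theta)}{4}\bigg\{
c_{1}^{2}+c_{2}^{2}-2c_{1}c_{2}\cos\phi\notag\\
&+\left[\frac{b_{1}s_{1}c_{2}-b_{2}s_{2}c_{1}}{E}
+\frac{(m_{2}^{4}-m_{1}^{4})L}{4E^{3}}c_{1}c_{2}\right]\sin\phi\notag\\
&-d_{1}(c_{1}-c_{2}\cos\phi)-d_{2}(c_{2}-c_{1}\cos\phi)\bigg\}
+\mathcal{O}(\epsilon^{3/2}).
\end{align}
The first line is the result of Ref.~\cite{Dvo26}. The other two lines are the
complete next-to-leading correction.

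\subsection{Longitudinal field}

For $\mathbf{n}=\mathbf{e}_{z}$, the amplitude can be computed directly,
without using Eq.~(\ref{eq:exact}). Let $E>m_{a}+|b_{a}|$.
Equations~(\ref{eq:H2}) and~(\ref{eq:diag}) give
\begin{equation}
H^{2}=q_{3}^{2}+(T-b_{a})^{2},\quad
T=m_{a}\Sigma_{3}+q_{1}\Gamma_{1}+q_{2}\Gamma_{2}.
\end{equation}
The eigenvalues of $T$ are $\zeta S$, where $\zeta=\pm1$ and
$S=\sqrt{m_{a}^{2}+q_{1}^{2}+q_{2}^{2}}$. Also, $u^{\dagger}Tu=-m_{a}$. The
matrix $\alpha_{3}$ commutes with $T$ and anticommutes with
$H-\alpha_{3}q_{3}$. Since $\alpha_{3}u=u$, it follows that
\begin{equation}
u^{\dagger}(z-H)^{-1}u=\frac{1}{2}\sum_{\zeta=\pm}
\left(1-\frac{\zeta m_{a}}{S}\right)
\frac{z+q_{3}}{z^{2}-q_{3}^{2}-(S-\zeta b_{a})^{2}}.
\end{equation}
We take the Fourier integral over $q_{3}$ by residues, and change the radial
variable to $v=S-\zeta b_{a}$. With $k=\sqrt{E^{2}-v^{2}+\ii0}$, we get
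\begin{equation}
\mathcal{A}_{a}=\frac{\ii L}{4E}\sum_{\zeta=\pm}
\int_{m_{a}-\zeta b_{a}}^{\infty}\dd v\,[v+\zeta(b_{a}-m_{a})]
\left(1+\frac{E}{k}\right)e^{\ii(k-E)L}.
\end{equation}
The term proportional to $v$ is elementary, since $v\,\dd v=-k\,\dd k$. In the
other term, the infinite parts of the two ranges cancel. With
$k_{\pm}=\sqrt{E^{2}-(m_{a}\pm b_{a})^{2}}$, the exact amplitude is
\begin{equation}\label{eq:Apar}
\mathcal{A}_{a}=\sum_{\pm}\frac{E+k_{\pm}+\ii/L}{4E}e^{\ii(k_{\pm}-E)L}
+\frac{\ii L(b_{a}-m_{a})}{4E}\int_{m_{a}-b_{a}}^{m_{a}+b_{a}}\dd v
\left(1+\frac{E}{k}\right)e^{\ii(k-E)L}.
\end{equation}

Equation~(\ref{eq:Apar}) shows that the bound~(\ref{eq:main}) is sharp. Take
$M=0$ and the eigenstate with $|b_{a}|=\Omega$. The QM amplitude is then equal
to one, whereas
\begin{equation}
\mathcal{A}_{a}=1+\ii\,\frac{1+\Omega^{2}L^{2}}{2EL}+\mathcal{O}(\epsilon^{2}).
\end{equation}
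Equations~(\ref{eq:NLO}) and~(\ref{eq:Fdiag}) give the same first-order term,
which is an independent check of Sec.~\ref{sec:QFT}. Its modulus is at least
$\epsilon/4$ for every value of $\Omega L$. Only the numerical factor in
Eq.~(\ref{eq:main}) can therefore be improved.

Now let $L\to\infty$ at fixed $E$. The Hamiltonian~(\ref{eq:HQMblock}) is
diagonal, so QM predicts $|\mathcal{A}_{a}|=1$. If $|b_{a}|<m_{a}$, the phase in
Eq.~(\ref{eq:Apar}) has no stationary point. Integration by parts then cancels
the wave with $k_{-}$ at leading order. If $|b_{a}|>m_{a}$, the stationary point
$v=0$, near which $k\approx E-v^{2}/2E$, lies inside the range. We find
\begin{equation}\label{eq:far}
\mathcal{A}_{a}=\begin{cases}
\dfrac{m_{a}}{m_{a}+b_{a}}\,\dfrac{E+k_{+}}{2E}\,e^{\ii(k_{+}-E)L}
+\mathcal{O}(L^{-1}), & |b_{a}|<m_{a},\\[3mm]
e^{\ii\pi/4}|b_{a}-m_{a}|\sqrt{\dfrac{\pi L}{2E}}+\mathcal{O}(1),
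& |b_{a}|>m_{a}.
\end{cases}
\end{equation}
In the first case, the limiting modulus differs from the QM value by a term of
order $\mu_{a}B/m_{a}$, which is not suppressed by $1/E$. In the second case,
the inverse-square law is lost. For example, if $|b_{1}|>m_{1}$ and
$|b_{2}|<m_{2}$, then
\begin{equation}
P_{e\to\mu}\simeq\frac{\pi(b_{1}-m_{1})^{2}L}{8E}\sin^{2}(2\theta),\quad
|\mathcal{M}_{e\to\mu}|^{2}\propto\frac{1}{L}.
\end{equation}

The reason is focusing, which a one-dimensional equation cannot describe. For
$|b_{a}|>m_{a}$, a whole ring of momenta,
$q_{1}^{2}+q_{2}^{2}=b_{a}^{2}-m_{a}^{2}$, has the group velocity along
$\mathbf{B}$. The mechanism is known for anisotropic waves~\cite{Lig60}, and is
analogous to the axial spike in the conical refraction of
light~\cite{RamRajNed41,Ber04}.

\section{QFT description of the precession in a nonuniform background}
\label{sec:NONUNI}

In this section, we allow $W_{1}(\mathbf{x})$ to be any smooth Hermitian matrix
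function of compact support. No symmetry or adiabaticity is assumed. The source
and the detector may lie inside or outside the support.

We fix $W_{1}$ and $\mathbf{x}_{1}\neq\mathbf{x}_{2}$. We let $E$ be large, with
$m^{2}\leq cE$ for a fixed $c$, so that the vacuum oscillation phases may stay
finite and nonzero. Lengths are measured in a fixed unit. The constants $C$ and
those in the $\mathcal{O}$ symbols depend only on $W_{1}$, $\mathbf{x}_{1,2}$,
and $c$. We shall prove that
\begin{equation}\label{eq:nonuni}
\|\mathcal{A}-\mathcal{U}(L)\|\leq\frac{C}{E},\quad\text{where}\quad
\ii\frac{\dd\mathcal{U}}{\dd s}
=H_{\mathrm{QM}}(\mathbf{x}_{1}+s\mathbf{n})\,\mathcal{U},\quad
\mathcal{U}(0)=1.
\end{equation}
We use a modulated spherical wave, as was done for matter in
Refs.~\cite{CarChu99,AkhWil13}. To control its error, we construct such waves
at both ends of the baseline.

With $\mathbf{D}=\nabla+\ii\mathbf{A}$, Eq.~(\ref{eq:H2}) is replaced by
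\begin{equation}\label{eq:Q}
H^{2}=-\mathbf{D}^{2}+Q,\quad
Q=W^{2}-\mathbf{A}^{2}-\frac{\ii}{2}[\alpha_{j},\partial_{j}W]
\equiv M^{2}+Q_{1}.
\end{equation}
The matrix $Q_{1}=\{\gamma^{0}M,W_{1}\}+\mathcal{O}(1)$ is Hermitian and has
compact support. It is $\mathcal{O}(E^{1/2})$ together with its derivatives.

Let $z=E+\ii\eta$ with $0<\eta\leq1$, and write
$\mathbf{x}=\mathbf{x}_{1}+r\bm{\omega}$ with $|\bm{\omega}|=1$. We define the
matrix $Z(r,\bm{\omega})$ by
\begin{equation}\label{eq:Z}
D_{r}Z=-\ii YZ,\quad Z|_{r=0}=1,\quad Y=Y_{0}+\frac{Q_{1}}{2z},\quad
Y_{0}=z-z\sqrt{1-M^{2}/z^{2}},
\end{equation}
where $D_{r}=\bm{\omega}\cdot\mathbf{D}$. The coefficients of this equation and
their derivatives are $\mathcal{O}(1)$. The same is therefore true of $Z$ and
its derivatives in $(r,\bm{\omega})$ at bounded $r$. We put
$\Psi_{1}=-(z+H)(e^{\ii zr}Z/4\pi r)$. Using $2zY-Q=Y_{0}^{2}$, we obtain
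\begin{equation}\label{eq:res}
(z-H)\Psi_{1}=\delta(\mathbf{x}-\mathbf{x}_{1})+J_{1},\quad
J_{1}=\frac{e^{\ii zr}}{r}\chi,\quad
\chi=-\frac{1}{4\pi}\left(D_{r}^{2}+Y_{0}^{2}
+\frac{\mathbf{D}_{\omega}^{2}}{r^{2}}\right)Z.
\end{equation}
Here $\mathbf{D}_{\omega}=\nabla_{\omega}+\ii r\mathbf{A}_{\perp}$ is the
covariant derivative on the unit sphere.

The function $\chi$ is well behaved at both small and large $r$. Near the
source,
$Z=1-\ii r(\bm{\omega}\cdot\mathbf{A}+Y)|_{\mathbf{x}_{1}}+\mathcal{O}(r^{2})$,
so that $\mathbf{D}_{\omega}Z=\mathcal{O}(r^{2})$. Hence $\chi$ is smooth in
$(r,\bm{\omega})$ up to $r=0$. Outside a ball $r<r_{0}$ which contains the
support, $Z=e^{-\ii Y_{0}(r-r_{0})}Z(r_{0},\bm{\omega})$, and the first two
terms of $\chi$ cancel. Thus $\|J_{1}\|\leq Cr^{-1}(1+r)^{-2}$ uniformly in
$\eta$. For $\eta>0$, both $\Psi_{1}$ and $J_{1}$ decay exponentially. At
$\eta=0$,
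\begin{equation}\label{eq:chi}
\|\chi\|\leq\frac{C}{(1+r)^{2}},\quad
\|\nabla\chi\|\leq\frac{C(1+r^{-1})}{(1+r)^{2}}.
\end{equation}

We now repeat the construction around $\mathbf{x}_{2}$, with $z\to-z^{*}$ in
Eq.~(\ref{eq:Z}), and call the solution $\tilde{Z}$. Let
$r_{1,2}=|\mathbf{x}-\mathbf{x}_{1,2}|$. The function
$\Psi_{2}=-(z^{*}+H)(e^{-\ii z^{*}r_{2}}\tilde{Z}/4\pi r_{2})$ obeys
$(z^{*}-H)\Psi_{2}=\delta(\mathbf{x}-\mathbf{x}_{2})+J_{2}$, where $J_{2}$
satisfies the same bounds as $J_{1}$.

By Eq.~(\ref{eq:res}), $G$ is the value of $\Psi_{1}-(z-H)^{-1}J_{1}$ at
$\mathbf{x}_{2}$. The second term is smooth near this point by elliptic
regularity. We evaluate it by pairing it with
$\delta(\mathbf{x}-\mathbf{x}_{2})=(z^{*}-H)\Psi_{2}-J_{2}$, which gives the
identity
\begin{equation}\label{eq:three}
G=\Psi_{1}(\mathbf{x}_{2})-\int\dd^{3}x\,\Psi_{2}^{\dagger}J_{1}
+\int\dd^{3}x\,J_{2}^{\dagger}(z-H)^{-1}J_{1}.
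\end{equation}
In view of Eq.~(\ref{eq:Adef}), we need $G$ only up to $\mathcal{O}(1)$.

The last term is $\mathcal{O}(1)$ uniformly in $\eta$. This follows from
Eq.~(\ref{eq:LAP}), because the functions $(1+|\mathbf{x}|)J_{1,2}$ have bounded
$L^{2}$ norms. In the first two terms, we may set $\eta=0$ by dominated
convergence. The limit $\eta\to0$ of $G$ itself exists: for a compactly
supported $W_{1}$, the analytic Fredholm theorem continues $G$ meromorphically
across $E>m$, and Eq.~(\ref{eq:three}) excludes a pole.

In the second term, we write
\begin{equation}
\Psi_{2}^{\dagger}=\frac{Ee^{\ii Er_{2}}}{r_{2}}\Theta
+\mathcal{O}(r_{2}^{-1}+r_{2}^{-2}),\quad
\Theta=-\frac{\tilde{Z}^{\dagger}}{4\pi}
\left(1-\bm{\alpha}\cdot\nabla r_{2}+\frac{\gamma^{0}M}{E}\right),
\end{equation}
where $\|\Theta\|\leq C$ and $\|\nabla\Theta\|\leq C(1+r_{2}^{-1})$. The
remainder gives an absolutely convergent integral, which is $\mathcal{O}(1)$.
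For the main part, we use the prolate spheroidal coordinates
$r_{1,2}=L(\xi\pm t)/2$, with $\xi\geq1$, $|t|\leq1$, and the azimuth
$\varphi$:
\begin{equation}\label{eq:prolate}
E\int\dd^{3}x\,\frac{e^{\ii E(r_{1}+r_{2})}}{r_{1}r_{2}}\Theta\chi
=\frac{EL}{2}\int_{1}^{\infty}\dd\xi\,e^{\ii EL\xi}I(\xi),\quad
I=\int\dd t\,\dd\varphi\,\Theta\chi.
\end{equation}
Equation~(\ref{eq:chi}) implies $\|I\|\leq C\xi^{-2}$ and
$\|\nabla(\Theta\chi)\|\leq C/(\xi^{2}-t^{2})$. Since
$|\partial\mathbf{x}/\partial\xi|=(L/2)\sqrt{(\xi^{2}-t^{2})/(\xi^{2}-1)}$, we
get
\begin{equation}
\|I'(\xi)\|\leq\frac{C}{\sqrt{\xi^{2}-1}}
\int_{-1}^{1}\frac{\dd t}{\sqrt{\xi^{2}-t^{2}}}
\leq\frac{\pi C}{\xi\sqrt{\xi^{2}-1}},
\end{equation}
which is integrable on $(1,\infty)$. One integration by parts now shows that
Eq.~(\ref{eq:prolate}) is $\mathcal{O}(1)$.

Only the first term of Eq.~(\ref{eq:three}) is left. It gives
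\begin{equation}\label{eq:AZ}
\mathcal{A}=\Pi Z\Pi+\frac{\gamma^{0}M}{2E}\bar{\Pi}Z\Pi+\mathcal{O}(E^{-1}),
\quad Z=Z(L,\mathbf{n}).
\end{equation}
Along the baseline, $Z$ evolves with the Hermitian generator
$\mathbf{A}\cdot\mathbf{n}+Y$. Its blocks between $\Pi$ and $\bar{\Pi}$ come
from $Q_{1}/2E$ only, and are $\mathcal{O}(E^{-1/2})$. Hence
$\bar{\Pi}Z\Pi=\mathcal{O}(E^{-1/2})$, and the second term in Eq.~(\ref{eq:AZ})
is $\mathcal{O}(E^{-1})$. Moreover,
$\Pi(\mathbf{A}\cdot\mathbf{n}+Y)\Pi=H_{\mathrm{QM}}+\mathcal{O}(E^{-1})$, so
that $(\ii\partial_{r}-H_{\mathrm{QM}})\Pi Z\Pi=\mathcal{O}(E^{-1})$.
Integration gives $\Pi Z\Pi=\mathcal{U}(L)+\mathcal{O}(E^{-1})$, which proves
Eq.~(\ref{eq:nonuni}).

\section{Conclusion}\label{sec:CONCL}

We have found the exact QFT matrix element of the spin-flavor precession in a
uniform background, Eq.~(\ref{eq:exact}), for arbitrary mixing, magnetic
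moments, matter potentials, and field direction. It contains the settings of
Refs.~\cite{Dvo26,Dvo26a} as special cases. The leading-order agreement with QM
found there is now the inequality~(\ref{eq:main}), whose dependence on the
distance and the energy is optimal. The correction left open in
Ref.~\cite{Dvo26} is given in Eq.~(\ref{eq:Pperp}). The QM equation also holds
for nonuniform and twisting fields, with the error in Eq.~(\ref{eq:nonuni}).

The conditions $m\ll E$, $\mu B\ll E$, and $EL\gg1$ do not by themselves ensure
the agreement, as Eq.~(\ref{eq:far}) shows. In practice, however, the deviations
are small. For $\mu=10^{-11}\mu_{\mathrm{B}}$, $B=10^{15}\,\mathrm{G}$,
$E=10\,\mathrm{MeV}$, $m=0.1\,\mathrm{eV}$, $V=0$, and $L=10\,\mathrm{km}$, one
has $\epsilon\approx2\times10^{-5}$. Strong focusing would require this field to
be uniform over $E/(\mu B)^{2}\approx6\times10^{5}\,\mathrm{km}$.

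Our results refer to the tree-level process with pointlike heavy nuclei in a
static classical background. Wave packets of the external particles produce
additional corrections~\cite{NauShk13}, which we have not included. For
nonuniform backgrounds, we have established the order of the error, but have not
computed the constant in it.

\appendix

\section{Bound on the resolvent}\label{sec:RES}

Under the assumptions of Sec.~\ref{sec:NONUNI}, we show that, for large $E$ and
$0<\eta\leq1$,
\begin{equation}\label{eq:LAP}
\|(z-H)^{-1}f\|_{-}\leq C\|f\|_{+},\quad
\|f\|_{\pm}=\|(1+\mathbf{x}^{2})^{\pm1/2}f\|.
\end{equation}
In this appendix, $\|\cdot\|$ and $(\cdot,\cdot)$ are the $L^{2}$ norm and
scalar product. We use the Morawetz multiplier method (cf.\
Ref.~\cite{PerVeg99}).

Let $\psi=(z^{2}-H^{2})^{-1}f$. This function has two square integrable
derivatives and obeys
\begin{equation}\label{eq:helm}
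(\mathbf{D}^{2}+z^{2}-Q)\psi=f.
\end{equation}
We put $\mathcal{N}^{2}=\|\mathbf{D}\psi\|_{-}^{2}+E^{2}\|\psi\|_{-}^{2}$. Since
$(z-H)^{-1}f=(z+H)\psi$, it suffices to prove that
$\mathcal{N}\leq C\|f\|_{+}$.

First, we pair Eq.~(\ref{eq:helm}) with $\psi$. As $Q=\mathcal{O}(E)$, the
imaginary and real parts give $2E\eta\|\psi\|^{2}\leq|(\psi,f)|$ and
$\|\mathbf{D}\psi\|^{2}\leq2E^{2}\|\psi\|^{2}+|(\psi,f)|$. Therefore,
\begin{equation}\label{eq:A1}
2E\eta\,\|\psi\|\left(\|\mathbf{D}\psi\|+\|\psi\|\right)
\leq CE|(\psi,f)|\leq C\mathcal{N}\|f\|_{+}.
\end{equation}

Second, we introduce the smooth bounded vector field
$\mathbf{h}=\mathbf{x}\arctan(|\mathbf{x}|)/|\mathbf{x}|$. The symmetric matrix
$\partial_{k}h_{j}$ has the eigenvalues $(1+\mathbf{x}^{2})^{-1}$ and
$\arctan(|\mathbf{x}|)/|\mathbf{x}|\geq(1+\mathbf{x}^{2})^{-1}$. Also,
$|\nabla(\nabla\cdot\mathbf{h})|\leq C(1+\mathbf{x}^{2})^{-1}$. The operator
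$\hat{h}=2\mathbf{h}\cdot\mathbf{D}+(\nabla\cdot\mathbf{h})$ is anti-Hermitian.
Pairing Eq.~(\ref{eq:helm}) with $\hat{h}\psi$ and taking the real part, we find
\begin{align}
2(\partial_{k}h_{j}\,D_{j}\psi,D_{k}\psi)={}&
-\mathrm{Re}\left(\partial_{k}(\nabla\cdot\mathbf{h})\,\psi
+2h_{j}[D_{k},D_{j}]\psi,\,D_{k}\psi\right)
+(\psi,h_{j}[D_{j},Q]\psi)\notag\\
&+2E\eta\,\mathrm{Re}(\hat{h}\psi,\ii\psi)-\mathrm{Re}(\hat{h}\psi,f).
\end{align}
The matrices $[D_{k},D_{j}]=\mathcal{O}(1)$ and $[D_{j},Q]=\mathcal{O}(E)$ have
compact support. Together with Eq.~(\ref{eq:A1}), this gives
\begin{equation}\label{eq:A2}
\|\mathbf{D}\psi\|_{-}^{2}\leq C\mathcal{N}^{2}/E+C\mathcal{N}\|f\|_{+}.
\end{equation}

Third, we pair Eq.~(\ref{eq:helm}) with $(1+\mathbf{x}^{2})^{-1}\psi$. The real
part yields
\begin{equation}\label{eq:A3}
E^{2}\|\psi\|_{-}^{2}\leq\|\mathbf{D}\psi\|_{-}^{2}
+C\mathcal{N}^{2}/E+C\mathcal{N}\|f\|_{+}.
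\end{equation}
Equations~(\ref{eq:A2}) and~(\ref{eq:A3}) imply
$(1-C/E)\mathcal{N}^{2}\leq C\mathcal{N}\|f\|_{+}$, which proves
Eq.~(\ref{eq:LAP}) for large $E$.

\end{document}
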